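# Counting and summing loop diagrams at all orders: symmetry factors and a recursion that is sub-exponential in the loop order

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many Feynman diagrams a self-interacting scalar theory has at $L$ loops and $N$ legs, and what it costs to sum them. We show that the complete integrand, including non-planar diagrams and symmetry factors, can be evaluated in $N^3\,2^{N+O(\sqrt L)}$ operations. The exponent has the optimal order: if there is a cubic vertex, every assignment of loop momenta to lines produces $2^{\Omega(N+\sqrt L)}$ different propagators. We also obtain the asymptotic number of diagrams at large $L$, uniformly in $N$, and the limiting distribution of their symmetry factors. The average symmetry factor tends to one if and only if $L/N\to0$. In $\varphi^3$ theory it equals $\exp(-2\sqrt{3L/(3L+2N)})+o(1)$ whenever $L+N\to\infty$.

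## 1 Introduction

Precise predictions for collider processes need amplitudes with many legs and loops, and the number of diagrams grows factorially in both. At tree level, the recursions of Berends and Giele [2] and of Caravaglios and Moretti (CM) [3] reduce the cost to an exponential in $N$. Van Eijk, Kleiss and Lazopoulos [1] asked how much of this gain survives in higher orders. They counted the inequivalent one- and two-loop diagrams, and found that the average symmetry factor tends to one as $N\to\infty$ at fixed $L$. They also analysed a CM algorithm with effective vertices, whose cost is again factorial in $N$.

Recursions have since become standard at one loop [4]. Two-loop integrands are built diagram by diagram [5] or topology by topology [6]. Higher orders can be generated from forward limits [7] or from the Schwinger–Dyson equations [8], and there are all-order recursions for planar and colour-ordered integrands [9]. Diagrams can also be sampled in polynomial time [10]. For the deterministic sum of all diagrams, however, we know of no bound that is less than exponential in $L$.

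On the counting side, exact unweighted numbers follow from cycle-index methods [11, 12]. Large-order formulae are known for weighted diagrams at fixed $N$ [13] and for unlabelled regular graphs [14]. We know of no earlier result on symmetry factors when $L$ and $N$ grow together.

We treat both problems at all orders. In section 2 we turn the unweighted count into a weighted one, and in section 3 we write the latter as a coefficient of a large power. Section 4 derives the uniform asymptotics (Theorem 1). In section 5 we construct the recursion (Theorem 2) and prove the lower bound (Theorem 3). The construction does not depend on sections 2–4, and its main ingredient is a labelling of the loop momenta by a k-d tree. Section 6 compares the costs.

## 2 Counting diagrams

### 2.1 Diagrams and trees

We take the potential
$$V(\varphi)=\sum_{k\ge3}\epsilon_k\frac{\varphi^k}{k!},\qquad \epsilon_k\in\{0,1\}\text{ not all zero},\qquad d=\gcd\{k-2:\epsilon_k=1\}.$$
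The test cases of [1] are $\varphi^3$, $\varphi^4$, gluonic QCD ($\epsilon_3=\epsilon_4=1$) and the effective theory (all $\epsilon_k=1$).

A diagram is a connected graph made of half-lines grouped into allowed vertices. Of the half-lines, $N$ are labelled legs and the rest are paired into lines. Self-loops and parallel lines are permitted. An automorphism is a permutation of the half-lines that preserves this structure and fixes the legs.

Let $U(L,N)$ be the number of inequivalent diagrams, and $W(L,N)$ the sum of their symmetry factors $1/|\mathrm{Aut}\,G|$. The sum of $k-2$ over the vertices is $2L-2+N$, so in all counts we assume that $d$ divides this number. Positive constants $c,C$ depend only on $V$ and may change from line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

Trees are generated by the solution of $\phi_0=x+V'(\phi_0)$. Put
$$v=V''(\phi_0),\qquad \delta=1-v=1/\phi_0' .$$
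Let $\phi_c>0$ solve $V''(\phi_c)=1$, and let $x_c=\phi_c-V'(\phi_c)$. We use the standard results on simply generated trees [15, section VI.7]. The series $\phi_0$ has radius of convergence $x_c$, and its only singularities on that circle are square-root branch points at $x^d=x_c^d$. Moreover
$$\delta^2\asymp x_c-x\quad(0\le x<x_c),\qquad [x^p]\,v\asymp x_c^{-p}p^{-3/2}\quad(d\mid p,\ p\text{ large}).\tag{1}$$

### 2.2 Counting diagrams with any number of loops

We start from the identity behind [11]: $U$ is the number of pairs $(G,\gamma)$ with $\gamma\in\mathrm{Aut}\,G$, each weighted by $1/|\mathrm{Aut}\,G|$.

The half-lines moved by $\gamma$ form complete lines. These lines and their end vertices make up a subgraph, whose components we call *pieces*. A moved vertex has all its half-lines in a piece. Hence a piece either contains a fixed vertex or is the whole of $G$, and in both cases $\gamma$ maps it to itself.

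Regard each piece as one composite vertex, to which the fixed half-lines are attached. Every connected diagram with ordinary and composite vertices then arises from a pair $(G,\gamma)$, and conversely. The weights agree, since on both sides they count structures with labelled half-lines divided by the number of labellings.

A fixed vertex with $k$ moved half-lines and any number of fixed ones contributes $\sum_n\epsilon_{k+n}\varphi^n/n!=V^{(k)}(\varphi)$. The pieces with $j$ loops therefore have the potential
$$V_j(\varphi)=\sum_H\frac1{|\mathrm{Aut}\,H|}\sum_\gamma\ \prod_{\text{fixed vertices}}V^{(k)}(\varphi)\prod_{\text{moved vertices}}\epsilon_k .\tag{2}$$
Here $H$ runs over the connected $j$-loop vacuum graphs with valences $k\ge2$, the automorphism $\gamma$ moves every half-line of $H$, and $\epsilon_2=0$. Thus *the unweighted count for $V$ is the weighted count for $V+\hbar V_1+\hbar^2V_2+\cdots$.*

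At a two-valent vertex of $H$, $\gamma$ interchanges the two half-lines. So a one-loop piece is either a reversed self-loop or an interchanged pair of parallel lines. We call both *switches*. They give
$$V_1=\tfrac12V''+\tfrac14(V'')^2 .\tag{3}$$

For $j\ge2$ the same observation shows that no two two-valent vertices are adjacent. We may erase them, at the price of a factor $1+V''$ for each line that $\gamma$ maps to itself in reverse. For instance,
$$V_2=\tfrac18V^{(4)}\big[(1+V'')^2+4\big]+\tfrac16(V''')^2+\tfrac{\epsilon_3}{12}\big[2+9(1+V'')+(1+V'')^3\big].$$
With $V_1$ and $V_2$, the usual Feynman rules reproduce the one- and two-loop generating functions of [1].

### 2.3 The size of the new vertices

After the two-valent vertices are erased, a graph contributing to $V_{n+1}$ has at most $2n$ vertices and $3n$ lines. Since $V^{(k)}(\varphi)\le e^\varphi$, we have $V_{n+1}(\varphi)\le C^nP_n$ for bounded $\varphi\ge0$. Here $P_n$ is the weighted number of pairs $(H,\gamma)$ in which all valences are at least 3, there are $n$ more lines than vertices, and $\gamma$ moves every half-line. We no longer require connectedness.

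Choose first the vertices and $\gamma$, and then a $\gamma$-invariant pairing of the half-lines. A cycle of $\gamma$ of length $i$ can be paired with itself in at most one way, and with another cycle of that length in $i$ ways. So $n_i$ such cycles admit at most
$$\sum_k\binom{n_i}{2k}(in_i)^k\le z^{n_i},\qquad z=1+\sqrt{6n},$$
pairings.

An orbit of $i$ vertices of valence $k$ has total weight at most $1/i$ and contributes $i(k/2-1)$ to $n$. It carries at most $k$ cycles, and at most $k/2$ if $i=1$. With $t=1/(4z)$, the exponential formula gives
$$P_nt^n\le\exp\sum_{k\ge3}\Big(z^{k/2}t^{k/2-1}+\sum_{i\ge2}\frac{z^kt^{i(k/2-1)}}{i}\Big)\le e^{z+z^2}.$$
Therefore, for bounded $\varphi\ge0$,
$$V_{n+1}(\varphi)\le(C\sqrt n)^n .\tag{4}$$

## 3 Counting with symmetry factors

For $0\le u\le1$ and $\eta\in\{0,1\}$, let $W_{u,\eta}(L,N)$ be the weighted count for the potential
$$V+u\hbar V_1+\eta\sum_{j\ge2}\hbar^jV_j .$$
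Then $W_{0,0}=W$ and $W_{1,1}=U$. We write $m=L-1$ and define
$$\mathcal W_m(x)=\sum_NW_{u,\eta}(m+1,N)\frac{x^N}{N!},\qquad \sum_{m\ge0}Z_m\hbar^m=\exp\sum_{m\ge1}\mathcal W_m\hbar^m .$$

In the zero-dimensional path integral, shift the field to $\varphi=\phi_0+y$. Up to a constant, the action $\varphi^2/2-V-x\varphi$ becomes $y^2(1-R)/2$, where
$$R(x,y)=2\sum_{k\ge2}V^{(k)}(\phi_0)\frac{y^{k-2}}{k!}.$$
Expanding $e^{y^2R/2\hbar}$ and taking Gaussian moments gives, for any power series $f$,
$$\int\frac{dy}{\sqrt{2\pi\hbar}}\,e^{-y^2(1-R)/2\hbar}f(y)=\sum_{n\ge0}\hbar^n(2n-1)!!\,[y^{2n}]\,\frac{f}{(1-R)^{n+1/2}} .$$
Formulae of this kind are used in [13, 16]. We divide out the trees and the one-loop term $\mathcal W_0=-\frac12\log\delta+uV_1(\phi_0)$, and obtain
$$Z_m=\sum_{j=0}^m(2m-2j-1)!!\;[y^{2m-2j}]\ \frac{h(x,y)\,F_j(\phi_0+y)}{(1-R)^{m-j}},\tag{5}$$
where
$$h=e^{u[V_1(\phi_0+y)-V_1(\phi_0)]}\Big(1-\frac{R-v}{\delta}\Big)^{-1/2},\qquad F_j=[\hbar^j]\exp\Big(\eta\sum_{n\ge1}\hbar^nV_{n+1}\Big).$$

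The series $R$, $h$ and $F_j(\phi_0+y)$ have non-negative coefficients in $x$ and $y$. We have $F_0=1$. Summing (4) over the compositions of $j$ gives $F_j\le(C\sqrt j)^j$ for bounded arguments.

Finally, the relation $mZ_m=\sum_{i=1}^mi\,\mathcal W_iZ_{m-i}$ implies, coefficient by coefficient,
$$0\le Z_m-\mathcal W_m\le\sum_{1\le i\le m/2}Z_iZ_{m-i}.\tag{6}$$

## 4 Asymptotic estimates

### 4.1 The saddle point

The function $g(\varphi)=\varphi-V'(\varphi)$ is strictly concave for $\varphi>0$ and has maximum $x_c$. For $0\le x<x_c$, the equation $g=x$ therefore has a second solution $\bar\phi>\phi_c$ besides $\phi_0$. Define
$$w=\bar\phi-\phi_0,\qquad \bar v=V''(\bar\phi),\qquad S=\int_{\phi_0}^{\bar\phi}(g-x)\,d\varphi,\qquad \lambda=V_1(\bar\phi)-V_1(\phi_0).\tag{7}$$
Then $S'=-w$ and $S''=1/(1-v)+1/(\bar v-1)$. Put
$$\rho=\frac{xw}{S},\qquad \sigma^2=x\rho'=\rho+\rho^2-\frac{x^2S''}{S}.$$

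The region of area $S$ lies inside the triangle cut out by the tangents to $g$ at $\phi_0$ and $\bar\phi$. Hence $S\le w^2/(2S'')$, which gives $\rho+\rho^2/2\le\sigma^2\le\rho+\rho^2$. Taylor expansion at $\phi_c$, and compactness away from it, give on all of $[0,x_c)$
$$w\asymp\bar v-1\asymp\lambda\asymp\delta,\qquad S\asymp\delta^3,\qquad \rho\asymp x/\delta^2,\qquad \sigma^2\asymp x/\delta^4 .\tag{8}$$

So $\rho$ increases from $0$ to $\infty$. From now on $x$ is the unique solution of
$$\rho(x)=N/m .\tag{9}$$
For $N=0$ we read $\rho/\sigma^2$, $N^N$ and $x^N$ as 1.

### 4.2 A local limit theorem

We have $1-R(x,w)=2S/w^2\asymp\delta$. By positivity,
$$\chi(\alpha,\beta)=\frac{1-R(x,w)}{1-R(xe^{i\alpha},we^{i\beta})}$$
is the characteristic function of an integer random vector $(X,Y)$.

Its cumulants follow from $y^2(1-R)/2=\int_{\phi_0}^{\phi_0+y}(g-x)\,d\varphi$. This integral is stationary in $y$ at $y=w$, where it equals $S$. So the mean is $(\rho,2)$, and the variance of $Y$ is
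$$\tau^2=w^2(\bar v-1)/S\asymp1 .$$
The Schur complement of $\tau^2$ in the covariance matrix is $(x\,d/dx)^2(-\log S)=\sigma^2$, so the determinant is $\sigma^2\tau^2$.

Let $(X_n,Y_n)$ be the sum of $n$ independent copies of $(X,Y)$ and one further independent vector with characteristic function $h(xe^{i\alpha},we^{i\beta})/h(x,w)$. We study it by Fourier inversion. Both $R$ and $h$ contain only monomials $x^py^q$ with $d\mid p+q$, so they are invariant under a joint shift of $\alpha$ and $\beta$ by $2\pi/d$. We distinguish two ranges, each with a fundamental domain for this shift:

- (I) $x\le x_c/2$, with $|\alpha|\le\pi$ and $|\beta|\le\pi/d$;
- (II) $x>x_c/2$, with $|\alpha|\le\pi/d$ and $|\beta|\le\pi$.

**Decay.** Write $R=\sum r_{pq}x^py^q$ and
$$\Theta=\sum r_{pq}x^pw^q\big(1-\cos(p\alpha+q\beta)\big).$$
Taking the real part of the denominator gives $|\chi|\le(1+c\,\Theta/\delta)^{-1}$. Fix an allowed valence $k$.

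In range I we have $\delta\asymp w\asymp1$ and $\sigma^2\asymp x$. Finitely many monomials $y^{k'-2}$, with $k'$ allowed and exponents of greatest common divisor $d$, give $\Theta\ge c\beta^2$. Adding the monomial $xy^{k-3}$ gives $\Theta\ge c(\beta^2+x\alpha^2)$.

In range II we have $\sigma\asymp\delta^{-2}$. By (1), the terms with $q=0$ give
$$\Theta\ge c\sum_{C_0\le p\le 3C_0/\delta^2,\ d\mid p}p^{-3/2}(1-\cos p\alpha)\ge c\min\big(\alpha^2/\delta^3,|\alpha|^{1/2}\big),$$
for a large constant $C_0$. To see the last step, keep the terms with $p\le1/|\alpha|$ if $\alpha$ is small, and two consecutive multiples of $d$ otherwise. The monomial $x^{k-3}y$ adds $c\delta\,(1-\cos((k-3)\alpha+\beta))$.

In both ranges we thus have, on the fundamental domain,
$$|\chi|\le\Big[1+c\beta^2+c\min\big(\sigma^2\alpha^2,|\sigma\alpha|^{1/2}\big)\Big]^{-1}.\tag{10}$$
Substitute $\alpha=\alpha'/(\sigma\sqrt n)$ and $\beta=\beta'/\sqrt n$. For $n\ge3$, $|\chi|^n$ is then bounded by the integrable function
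$$\big[1+c\beta'^2+c\min(\alpha'^2,|\alpha'|^{1/2})\big]^{-3}.$$
With $\kappa_n=\max(1,\sigma\sqrt n)$, Fourier inversion gives
$$\max_q\Pr(Y_n=q)\le\frac C{\sqrt{n+1}},\qquad \max_{p,q}\Pr(X_n=p,\,Y_n=q)\le\frac{C}{\kappa_n\sqrt n}\quad(n\ge3).\tag{11}$$
These bounds survive the addition of any independent integer vector.

**The central value.** We claim that as $m\to\infty$, uniformly in $N$,
$$\Pr(X_m=N,\,Y_m=2m)\sim\frac{d}{\tau\sqrt{2\pi m}}\;\sqrt{\frac{\rho}{\sigma^2}}\;\frac{N^Ne^{-N}}{N!}.\tag{12}$$
It is enough to consider sequences that stay in one range, and along which $N$ either tends to infinity or is constant.

Suppose $N\to\infty$, and rescale as above with $n=m$.

In range II, take complex $\alpha,\beta$ with $|\sigma\alpha|,|\beta|\le c$. There $\partial_xR=O(1/\delta)$ and $\partial_yR=O(1)$, so $R$ and $v$ change by only a small multiple of $\delta$. Thus $\log\chi$ and $h$ are analytic and bounded. The second-order Taylor expansion of $\log\chi$ has remainder $O(|\sigma\alpha|^3+|\beta|^3)$.

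In range I they are analytic and bounded for $|\alpha|,|\beta|\le c$, and every derivative involving $\alpha$ is $O(x)$. The remainder is then $O(x|\alpha|^3+|\beta|^3)$.

In both ranges, $m$ times the remainder is $O(m^{-1/2}+N^{-1/2})$ at fixed $\alpha',\beta'$, and the factor due to $h$ tends to 1. The covariance matrix of $(X/\sigma,Y)$ is bounded and has determinant $\tau^2\asymp1$. Dominated convergence gives the probability $d/(2\pi m\sigma\tau)$ to leading order, which is (12) by Stirling's formula.

Suppose instead that $N$ is constant. Then $x=O(1/m)$ and
$$\log\chi(\alpha,\beta)=\log\chi(0,\beta)+\rho(e^{i\alpha}-1)+O(x|\beta|+x^2).$$
Rescale only $\beta$. The integrand behaves as $\exp[N(e^{i\alpha}-1-i\alpha)-\tau^2\beta'^2/2]$, and (10) again supplies a dominating function. The two integrals give the Poisson and Gaussian factors in (12), while $\rho/\sigma^2\to1$. This proves the claim.

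### 4.3 The number of diagrams

Let $Z_m^*$ be the term $j=0$ of (5). Then
$$[x^N]Z^*_m=(2m-1)!!\,(2S)^{-m}x^{-N}\,h(x,w)\Pr(X_m=N,\,Y_m=2m),$$
with $h(x,w)=e^{u\lambda}w\sqrt{\delta/2S}\asymp1$. Using (12) and $(2m-1)!!\sim2^m\Gamma(m)\sqrt{m/\pi}$, we find $N!\,[x^N]Z_m^*\sim e^{u\lambda}\mathcal A(L,N)$, where
$$\mathcal A(L,N)=\frac d{2\pi}\sqrt{\frac{1-v}{\bar v-1}}\;\sqrt{\frac\rho{\sigma^2}}\;\frac{\Gamma(L-1)}{S^{L-1}}\Big(\frac N{ex}\Big)^N .\tag{13}$$
In particular $x^N[x^N]Z_m^*\asymp\Gamma(m)S^{-m}/\kappa_m$.

We now bound the other terms, keeping $x$ at the value (9). For every $n\ge1$, the first bound in (11) gives $Z_n^*(x)\le C\,\Gamma(n)S^{-n}$ and
$$Z_n(x)-Z_n^*(x)\le C\sum_{j=1}^n\frac{(n-j)!}{n-j+1}\,S^{j-n}(C\sqrt j)^j\le\frac{C\delta^3}{n}\,\Gamma(n)S^{-n}.$$
In the last step we used $(n-j)!/(n-j+1)\le(j+1)(e/n)^j\Gamma(n)$ and $n^j\ge n\,j^{j-1}$. Since $\kappa_m\le C\sqrt m/\delta^2$, the terms with $j\ge1$ change $[x^N]Z_m$ by a relative amount $O(m^{-1/2})$.

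Together with the second bound in (11), this also shows that for $m/2\le n\le m$ every term $x^p[x^p]Z_n$ is at most $C\,\Gamma(n)S^{-n}/\kappa_m$. The right-hand side of (6) therefore has relative size
$$O\Big(\sum_{1\le i\le m/2}\frac{\Gamma(i)\Gamma(m-i)}{\Gamma(m)}\Big)=O(1/m).$$
Hence, as $L\to\infty$ and uniformly in $N$,
$$W_{u,\eta}(L,N)\sim e^{u\lambda}\mathcal A(L,N).\tag{14}$$

It remains to consider fixed $L$ and $N\to\infty$, the case studied in [1]. For $m\ge1$, (5) shows that $Z_m$, and hence $\mathcal W_m$, is a polynomial of degree $3m$ in $1/\delta$ whose coefficients are entire functions of $\phi_0$. The leading coefficient does not involve $u$ or $\eta$. For $\mathcal W_m$ it is $V'''(\phi_0)^{2m}$ times the weighted number of connected cubic vacuum graphs, which is positive.

Singularity analysis, with equal contributions from the $d$ branch points, then gives $W_{u,\eta}/W=1+O(N^{-1/2})$. The same follows for $L=1$ from the formula for $\mathcal W_0$. We set $\lambda=0$ for $L=1$; for any other fixed $L$ we have $\lambda\to0$. So whenever $L\ge1$ and $L+N\to\infty$,
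$$W_{u,\eta}/W=e^{u\lambda}+o(1).\tag{15}$$

### 4.4 The symmetry of a typical diagram

Call an automorphism *elementary* if all its pieces are switches. Equivalently, it fixes every vertex and acts there as the identity or as a transposition. The difference $U-W_{1,0}$ is the sum, over all diagrams, of the fraction of their automorphisms that are not elementary. By (15) it is $o(W)$.

This fraction is either zero or at least $1/4$. Indeed, if some automorphism moves a vertex, then at least half of them do. Otherwise, choose a vertex at which a non-elementary action occurs, and suppose that the group induced there contains $t$ transpositions. Multiplying one of them by the others shows that it has at least $\max(1,t-1)$ elements that are neither transpositions nor the identity. These make up at least a quarter of the group.

Hence all but $o(W)$ diagrams have only elementary automorphisms. In such a diagram no two switches share a vertex, because their product would not be elementary. The automorphism group is therefore $\mathbb Z_2^{\,r}$, where $r$ is the number of switches, and the diagram contributes $((1+u)/2)^r$ to $W_{u,0}$.

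Dividing by $U$ and using (15), we find that the mean of $z^r$ is $e^{2\lambda(z-1)}+o(1)$ for $\frac12\le z\le1$. Since $\lambda$ is bounded, this determines the limiting distribution of $r$. We have proved the following.

**Theorem 1.** *Let $V$ be any of the potentials above, let $d\mid 2L-2+N$, and fix $x$ by (9).*

*(a) As $L\to\infty$, uniformly in $N\ge0$, we have $W\sim\mathcal A$ and $U\sim e^{\lambda}\mathcal A$.*

*(b) As $L+N\to\infty$ in any way with $L\ge1$, the average symmetry factor is $W/U=e^{-\lambda}+o(1)$. With probability tending to one, a uniformly chosen diagram has automorphism group $\mathbb Z_2^{\,r}$, and $r$ is asymptotically Poisson with mean $2\lambda$.*

By (8) and (9), $\lambda\asymp\sqrt{m/(m+N)}$. So *the average symmetry factor tends to one if and only if $L/N\to0$*, and it is always bounded away from zero.

In $\varphi^3$ theory the two solutions are $1\mp s$ with $s=\sqrt{1-2x}$. Then $S=\frac23s^3$ and $\lambda=2s$, so that
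$$\frac WU=\exp\Big(-2\sqrt{\frac{3L}{3L+2N}}\Big)+o(1).$$
In general $\lambda$ decreases with $N/m$, and expansion at $\phi_c$ gives $\lambda^2\sim12\,x_cV'''(\phi_c)\,m/N$ for $N\gg m$. The limits for the four test theories are listed below, where $b>0$ solves $e^b=1+2b$.

| theory | $\lambda$ for $N/m\to0$ | $\lambda^2N/m$ for $N/m\to\infty$ |
|---|---|---|
| $\varphi^3$ | $2$ | $6$ |
| $\varphi^4$ | $15/4$ | $16$ |
| gluonic QCD | $(189-19\sqrt{33})/32$ | $36-16\sqrt3$ |
| effective | $b+b^2$ | $24(2\log2-1)$ |

## 5 Complexity of the recursion at $L$ loops

### 5.1 The integrand

Let the $N\ge1$ legs have incoming momenta $p_1,\dots,p_N$ with sum zero, and let the propagator be any even function $\Delta(q)$.

A *routing* of a diagram consists of a spanning tree and an assignment of $\ell_1,\dots,\ell_L$, with orientations, to the remaining lines, which we call *chords*. Momentum conservation then fixes the momenta $q_e$ of all lines. All routings give the same integral, for instance in dimensional regularization. An *integrand* is any function
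$$I(\ell_1,\dots,\ell_L)=\sum_G\frac1{|\mathrm{Aut}\,G|}\sum_{\text{routings }\pi}c_{G,\pi}\prod_{\text{lines }e}\Delta(q_e),\qquad c_{G,\pi}\ge0,\quad\sum_\pi c_{G,\pi}=1,\tag{16}$$
where $G$ runs over all diagrams with $L$ loops and $N$ legs. We shall choose the routings so that different diagrams share as much work as possible.

### 5.2 Cutting the loops

We explore a diagram by depth-first search [17], entering through leg $N$. On entering a vertex of valence $k+1$, we choose one of the $k!$ orders of its other half-lines uniformly at random. We then inspect these half-lines, called its *slots*, in that order. There are four kinds of slot:

1. The slot is a leg.
2. It leads to a vertex not yet entered. This is a tree line, and we explore that vertex completely before going on.
3. It leads to an uninspected slot of a vertex already entered. This *opens* a chord.
4. It leads to an inspected slot. This *closes* a chord.

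The *record* of the search is the resulting plane rooted tree, with its slots and with the matching of openings to closings. It obeys the following rule.

**(R)** Each chord is opened before it is closed, and after the vertex at which it is closed has been entered.

Conversely, take any such tree obeying (R), and search the diagram it describes using its own slot orders. Every slot is then assigned its original kind, so the tree is a record.

A search lists all half-lines, so $\mathrm{Aut}\,G$ acts freely on the searches of $G$. Two searches have the same record exactly when they lie in the same orbit. As the probabilities of all searches add up to one,
$$\sum_{\text{records of }G}\ \prod_{\text{vertices}}\frac1{k!}=\frac1{|\mathrm{Aut}\,G|}.\tag{17}$$

### 5.3 Labelling the loop momenta

A recursion has to remember which chords are open. If we numbered the chords in order of opening, exponentially many sets would occur. We choose the labels differently.

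Split $\{1,\dots,L\}$ into a lower half with $\lceil L/2\rceil$ labels and an upper half, and call this level 0. Split each half in the same way at level 1, and continue down to single labels. For $i<j$, write $i\prec j$ if the two labels are separated at an even level, and $i\prec' j$ if they are separated at an odd level.

*Every record has exactly one labelling of its chords in which $i$ opens before $j$ whenever $i\prec j$, and $i$ closes before $j$ whenever $i\prec'j$.* Indeed, the lower half of the labels must go to the chords that open first. Within each half, the lower labels must go to those of its chords that close first, and so on alternately. Every step is forced, and the result meets all the conditions.

This labelling is the k-d tree [18] of the points (opening time, closing time). Its uniqueness is the series-parallel equality case of Sidorenko's inequality [19]. The next estimate adapts the square-root bound for range queries in k-d trees [18].

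Call a set of labels an *ideal* of an order if it contains all predecessors of its elements. Let $a(n)$ and $a'(n)$ be the numbers of ideals of $\prec$ and $\prec'$ on $n$ labels. Within each half the two orders exchange roles. An ideal of $\prec$ either contains the whole lower half or misses the upper half, whereas $\prec'$ does not relate the two halves. Thus $a(1)=a'(1)=2$, and for $n\ge2$
$$a(n)\le a'(\lceil n/2\rceil)+a'(\lfloor n/2\rfloor),\qquad a'(n)=a(\lceil n/2\rceil)\,a(\lfloor n/2\rfloor).$$
Put $a_j=\max_{n\le4^j}a(n)$. Then $2a_{j+1}\le(2a_j)^2$, so $2a_j\le4^{2^j}$. Choosing $j$ with $L\le4^j<4L$ gives $a(L)\le2^{4\sqrt L}$ and $a'(L)\le2^{8\sqrt L}$.

A *state* is a pair $s=(O_s,C_s)$ with $C_s\subseteq O_s$, where $O_s$ is an ideal of $\prec$ and $C_s$ is an ideal of $\prec'$. These sets stand for the chords opened and closed so far. The number of states is
$$\nu\le2^{12\sqrt L}.\tag{18}$$
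A labelling is the distinguished one precisely when the pair (opened, closed) is a state at every moment of the search. The global condition on the labels can therefore be checked one slot at a time.

### 5.4 The recursion and its cost

Let $\ell_i$ flow in at the opening of chord $i$ and out at its closing. For a state $s$ and a set $A\subseteq\{1,\dots,N-1\}$, put
$$Q_s=\sum_{i\in O_s\setminus C_s}\ell_i,\qquad P_A=\sum_{n\in A}p_n .$$
A subtree that is entered in state $s$, is left in state $t$ and contains the legs $A$ sends the momentum $P_A+Q_t-Q_s$ towards the root.

Let $B_k(s,t;A)$ be the sum over all ways of filling the first $k$ slots of a vertex entered in state $s$, using the legs $A$ and ending in state $t$. We start from $B_0(s,t;A)=1$ if $s=t$ and $A=\emptyset$, and $B_0=0$ otherwise. The four kinds of slot give
$$\begin{aligned}B_{k+1}(s,t;A)={}&\sum_{n\in A}B_k(s,t;A\setminus\{n\})+\sum_{t'}\sum_{A'\subseteq A}B_k(s,t';A')\,J(t',t;A\setminus A')\\&+\sum_{t'\to t\text{ opens }i}\Delta(\ell_i)\,B_k(s,t';A)+\sum_{\substack{t'\to t\text{ closes }i\\ i\notin O_s}}B_k(s,t';A).\end{aligned}\tag{19}$$
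Here $t'$ is a state, and an opening or closing adds the single label $i$ to $O_{t'}$ or $C_{t'}$. The complete vertex $T$ and the current $J$ are
$$T(s,t;A)=\sum_{k\ge2}\frac{\epsilon_{k+1}}{k!}B_k(s,t;A),\qquad J(s,t;A)=\Delta(P_A+Q_t-Q_s)\,T(s,t;A).\tag{20}$$

Only an open chord can be closed, and the restriction $i\notin O_s$ enforces the rest of (R). Consequently
$$I=T\big((\emptyset,\emptyset),\,(\{1,\dots,L\},\{1,\dots,L\});\,\{1,\dots,N-1\}\big)$$
contains each record exactly once, with its distinguished labelling and the weight $\prod1/k!$. By (17), $I$ is an integrand in the sense of (16).

Define the *size* of $(s,t;A)$ as $|A|+|O_t\setminus O_s|+|C_t\setminus C_s|$. Every filled slot contributes at least one to the size, so only $k<N+2L$ occurs. At a given size, the $B_k$ with $k\ge2$ depend only on smaller sizes. They determine $T$ and $J$, and then $B_1$. We can therefore fill the tables in order of increasing size.

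For the sum over $A'$ we use fast subset convolution [20]. Write $\hat f_r(Y)=\sum_{A\subseteq Y,\,|A|=r}f(A)$. Then, for $|A|=r$,
$$\sum_{A'\subseteq A}f(A')f'(A\setminus A')=\sum_{Y\subseteq A}(-1)^{|A\setminus Y|}\sum_{r'=0}^r\hat f_{r'}(Y)\,\hat f'_{r-r'}(Y).$$
The transform and the outer alternating sum each take $O(N2^N)$ operations for all sets at once.

For fixed $(k,s,t,r)$, all sets $A$ with $|A|=r$ have the same size. We compute these entries together, in $O(\nu N2^N)$ operations, and store their transforms. There are $O((N+L)N\nu^2)$ such quadruples. The total cost is $O((N+L)N^2\nu^32^N)$, and (18) gives our second result.

**Theorem 2.** *For every potential $V$, every $N\ge1$ and every $L\ge0$, equations (19) and (20) evaluate a complete $L$-loop integrand in $O(N^3)\,2^{N+O(\sqrt L)}$ arithmetic operations and evaluations of $\Delta$.*

Unwanted diagrams can be dropped at no cost. A tree line is a bridge exactly when no chord leaves the subtree below it, that is, when $O_t\setminus C_t=O_s\setminus C_s$. Setting $J=0$ in that case for $|A|\in\{0,1,N-1\}$ removes the zero-momentum bridges and the self-energy insertions on external legs. Doing so for all $A$ leaves the one-particle irreducible (1PI) diagrams.

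### 5.5 A lower bound

Suppose $\epsilon_3=1$, and consider any integrand (16). We call two propagators different if their momenta differ by more than a sign, as linear forms in the independent momenta.

For each $A\subseteq\{1,\dots,N-1\}$ with $2\le|A|\le N-2$, some diagram has a bridge that separates the legs $A$ from the others. That bridge carries $\pm P_A$ in every routing. This gives $2^{N-1}-N-1$ propagators, as at tree level [21].

For the dependence on $L$, call the set of labels $i$ for which $\ell_i$ flows through a line the *support* of that line. Let $M$ be the number of supports occurring in $I$. There are at least $M$ different propagators.

Take any connected cubic vacuum graph $K$ with $L$ loops, and attach all the legs in a row to one of its lines. The resulting diagram occurs in $I$ with some routing. Setting the external momenta to zero gives a routing of $K$ that uses only those $M$ supports. We shall use this routing to encode $K$.

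Fix an integer $b\ge1$ and root the spanning tree at a leaf. Repeatedly cut off a minimal subtree with at least $b$ vertices. Each vertex has at most two children, so at most $2L/b$ cuts divide the tree into *parts* with fewer than $2b$ vertices each. We now record three items.

1. We give the spanning tree as a plane tree with its dangling half-lines. We mark the cut lines, and the half-lines whose chord stays within one part. There are at most $C^L$ possibilities.
2. We give the supports of the cut lines. There are at most $M^{2L/b}$ possibilities.
3. We give the ends of the chords. If chord $i$ joins different parts, then the cut lines whose supports contain $i$ form the path between those parts. The two parts are thus known, which leaves at most $(6b)^2$ choices. Each of the other chords is fixed by naming the partner of the first unpaired marked half-line, in at most $6b$ ways.

These data determine $K$. By Theorem 1 there are at least $(cL)^L$ graphs $K$, so
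$$(cL)^L\le C^L\,M^{2L/b}\,(6b)^{2L}.$$
Take $b=\lfloor\varepsilon\sqrt L\rfloor$ with $36C\varepsilon^2\le c/2$. Then $M^{2L/b}\ge2^L$, that is, $M\ge2^{b/2}$.

**Theorem 3.** *If $\epsilon_3=1$ and $L$ is large enough, every integrand (16) contains at least $\max(2^{N-1}-N-1,\ 2^{c\sqrt L})$ different propagators, for an absolute constant $c>0$.*

The integrand is a polynomial with positive coefficients in these propagators. At generic momenta, an exact algorithm that knows $\Delta$ only through its values must therefore evaluate all of them. Almost all labelled cubic graphs are 3-connected [22], so we may restrict $K$ to bridgeless graphs. The bound in $L$ thus also holds for the 1PI sum.

## 6 Comparison with the diagrammatic approach

From (8), (9) and (13) we have $\log U=(N+L)\log(N+L)+O(N+L)$. The effective-vertex algorithm of [1] pays for every 1PI diagram with $N$ legs, and in $\varphi^3$ theory there are already $(N-1)!/2$ of these at one loop. For theories with a cubic vertex, the costs compare as follows.

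| method | logarithm of the cost |
|---|---|
| individual diagrams | $(N+L)\log(N+L)+O(N+L)$ |
| CM with effective vertices [1], $L=1,2$ | at least $N\log N-O(N)$ |
| recursion (19), (20) | at most $N\log2+O(\sqrt L+\log N)$ |
| any algorithm covered by Theorem 3 | $\Omega(N+\sqrt L)$ |

These bounds concern the integrand at one point, and do not include integration or renormalization. The lower bound does not cover algorithms that exploit the analytic form of $\Delta$, or loop momenta that are not carried by individual lines. We have not optimized the constant in (18), and make no claim about running times at low orders.

Within this setting, the logarithm of the optimal cost is of order $N+\sqrt L$. At fixed loop order the optimal cost is $2^N$ up to a polynomial factor, and at fixed multiplicity it is $2^{\Theta(\sqrt L)}$.
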